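\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\title{\bf Correlation Functions of the Integrable Spin-$s$ Chain\\ and Values of the Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the zero temperature density matrices of the integrable isotropic chain of spin $s$, as given by the multiple integrals of Kitanine and Deguchi--Matsui. We evaluate these integrals for every spin and any number of sites, and prove the higher spin analog of the Boos--Korepin conjecture. For integer $s$ the correlation functions are polynomials in $\pi^2$ with rational coefficients. For half-odd $s$ they are polynomials in $\pi^2$, $\log2$, $\zeta(3),\zeta(5),\dots$ with rational coefficients. The cancellation of the odd zeta values for integer spin follows from an integral analog of the orthogonality relation for the level 1 intertwining operators of the Yangian double.
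\end{abstract}

\section{Introduction}

The integrable isotropic chain of spin $s$ was diagonalized by L.A.~Takhtajan \cite{T} and H.M.~Babujian \cite{B}. For $s=1/2$ it is the Heisenberg antiferromagnet, whose zero temperature correlation functions on $n$ neighbouring sites are $n$-fold integrals. These integrals were obtained first from traces of level 1 intertwining operators \cite{JM} and later from the Bethe ansatz \cite{KMT}. After evaluating a few of them, H.~Boos and V.~Korepin \cite{BK} conjectured that they are all polynomials in $\log 2,\zeta(3),\zeta(5),\dots$ with rational coefficients. The form of the answer for the inhomogeneous chain was proposed in \cite{BKS}. Boos, Jimbo, Miwa, Smirnov and Takeyama \cite{BJ1,BJ2} established this form and so proved the conjecture.

For higher spin the relevant level is $k=2s$, and the integrals become $kn$-fold. They were found by N.~Kitanine \cite{Ki} for spin 1 and by T.~Deguchi and C.~Matsui \cite{DM} for any spin. Their values look quite different from those at level 1. Kitanine's two-site result for spin 1 contains $\pi^2$ and no logarithm. A.~Kl\"umper, D.~Nawrath and J.~Suzuki \cite{KNS} found only even zeta values for spin 1 on three sites. G.~Ribeiro and Kl\"umper \cite{RK} found both even and odd ones for spin $3/2$ on two sites. These computations led to the conjecture that the same holds on any number of sites: zeta values suffice for every spin, and the even ones suffice for integer spin. An algebraic description of the local operators of spin 1 was developed in \cite{JMS}, but as far as we know the conjecture has not been proved for any $s\ge1$. We prove it for all $s$ and $n$.

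One step of the proof has a counterpart in the paper of S.~Khoroshkin, D.~Lebedev and S.~Pakuliak \cite{KLP}. They bosonize the level 1 intertwining operators of the Yangian double and derive an orthogonality relation, the rational counterpart of a relation in \cite{JM}: two type I operators whose arguments differ by $\hbar$ collapse to a singlet. Arguments differing by $\hbar$ are exactly those used to fuse spins $1/2$ into a higher spin. We show that the level $k$ integral is the level 1 answer with its transcendental function changed by an elementary term. Orthogonality forces every fused pair either to use this elementary term or to decouple. A count of indices then leaves no room for the transcendental function on the fused pairs.

Fusing the spin $1/2$ formula with a modified transcendental function is also the method of the explicit computations in \cite{KNS,RK}. The new steps here are the exact identification of the level $k$ integral (Proposition 2) and the counting argument of section 5. As in the work on the Boos--Korepin conjecture, the correlation functions are understood to be the multiple integrals. The derivation of these integrals from finite chains in \cite{Ki,DM} uses the string hypothesis, and we do not re-examine it.

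Section 2 recalls the level 1 formulas. Section 3 defines the level $k$ integrals and states the theorem. They are reduced to level 1 in section 4, and the theorem is proved in section 5. Three auxiliary proofs are given in the Appendix.

\section{Correlation Functions at Level 1}

We measure spectral parameters in units of $\hbar$, so that their physical values are purely imaginary. For $w=(w_1,\dots,w_N)$ put
\[
w_{jl}=w_j-w_l,\qquad \Delta(w)=\prod_{j<l}w_{jl},\qquad \rho(v)=\frac{\pi}{\cos\pi v}.
\]
A matrix element of an operator on $(\CC^2)^{\otimes N}$ is labelled by two subsets of $\{1,\dots,N\}$: the set $J^+$ of positions where the row index is $+$, and the set $J^-$ of positions where the column index is $-$. The matrix elements below are zero unless $|J^+|+|J^-|=N$. Introduce variables $u_j$, $j\in J^+$, and $t_j$, $j\in J^-$. List them as $v_1,\dots,v_N$, first the $u_j$ with $j$ decreasing and then the $t_j$ with $j$ increasing. Let
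\begin{equation}\label{AB}
\begin{aligned}
A_j(t)&=\prod_{l<j}\bigl(t-w_l-\tfrac12\bigr)\prod_{l>j}\bigl(t-w_l+\tfrac12\bigr),\\
B_j(u)&=\prod_{l<j}\bigl(u-w_l+\tfrac12\bigr)\prod_{l>j}\bigl(u-w_l-\tfrac12\bigr),
\end{aligned}
\end{equation}
\begin{equation}\label{r}
r(v;w)=\frac{\prod_{j}A_j(t_j)\prod_{j}B_j(u_j)}
{\prod_{j<l}(t_l-t_j-1)\prod_{j<l}(u_j-u_l-1)\prod_{j,l}(t_j-u_l)},
\end{equation}
where indices of $t$ run over $J^-$ and indices of $u$ over $J^+$. The inhomogeneous density matrix of spin $1/2$ has the elements \cite{JM,KMT}
\begin{equation}\label{h}
h_N(w)=\frac1{\Delta(w)}\int\prod_{\nu=1}^N\frac{dv_\nu}{2\pi \ii}\; r(v;w)\,\det\bigl[\rho(v_\nu-w_l)\bigr]_{\nu,l=1}^N .
\end{equation}
The contours are the upward lines $\re t_j=\gamma+\eta$ and $\re u_j=\gamma-\eta$, where $\eta>0$ and $|\re w_l-\gamma|+\eta<1/2$ for all $l$.

The value of this integral is expressed through the even function
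\begin{equation}\label{chi}
\chi(z)=\sum_{m\ge1}(-1)^{m-1}\Bigl(\frac1{m+z}+\frac1{m-z}\Bigr)
=2\log2+2\sum_{m\ge1}(1-4^{-m})\,\zeta(2m+1)\,z^{2m},
\end{equation}
the second series being valid for $|z|<1$. We shall also need
\begin{equation}\label{chi+}
\chi_+(z)=\chi(z)-\frac{\pi}{\sin\pi z}=\frac1z-2\sum_{m\ge0}\frac{(-1)^m}{z+m},
\end{equation}
which is holomorphic for $\re z>0$ and bounded for $\re z\ge1$. Both functions solve the difference equation
\begin{equation}\label{diff}
\chi(z+1)+\chi(z)=-\frac1{z(z+1)} .
\end{equation}
Put
\begin{equation}\label{omega}
\omega(z)=(z^2-1)\chi(z)+\tfrac12,\qquad \omega_+(z)=(z^2-1)\chi_+(z)+\tfrac12 .
\end{equation}
Then $\omega(1)=-3/2$ and $\omega_+(1)=1/2$, and $\omega$ has simple poles at $\pm2,\pm3,\dots$.

By a \emph{matching} we mean a set, possibly empty, of disjoint two-element subsets of $\{1,\dots,N\}$. We use the following published result.

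\medskip\noindent
{\bf Theorem} (\cite{BJ1}, see also \cite{BJ2}). {\it The function $h_N$ is meromorphic on $\CC^N$, with at most simple poles on the hyperplanes $w_{jl}\in\ZZ\setminus\{0,\pm1\}$ and no other singularities. There is a matrix-valued polynomial in the variables $X_{jl}=X_{lj}$,
\begin{equation}\label{F}
F(w;X)=\sum_{\text{\rm matchings }\mu}f_\mu(w)\prod_{\{j,l\}\in\mu}X_{jl},
\end{equation}
such that $h_N(w)=F(w;X)$ for $X_{jl}=\omega(w_{jl})$. The entries of $f_\mu$ belong to $\QQ(w)$, and their denominators are products of factors $w_{jl}+m$, $m\in\ZZ$.}
\medskip

The type I intertwining operators of the Yangian double at level 1 satisfy
\[
g\,\Phi_{\varepsilon_1}(z)\Phi^*_{\varepsilon_2}(z)=\delta_{\varepsilon_1\varepsilon_2},\qquad
\Phi^*_\varepsilon(z)=\pm\,\varepsilon\,\Phi_{-\varepsilon}(z-\hbar),
\]
where $g$ is a constant \cite[Propositions 1 and 2]{KLP}. Thus $\Phi(z)\Phi(z-\hbar)$ has no triplet component. For the integral (\ref{h}) this takes the following form. Let $P^+_{j,j+1}$ be the symmetrizer of the tensor factors $j$ and $j+1$.

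\medskip\noindent
{\bf Proposition 1.} {\it $P^+_{j,j+1}\,h_N(w)=0$ on the hyperplane $w_{j+1}=w_j+1$.}
\medskip

A direct proof is given in Appendix A.1. Its mechanism resembles that of \cite{KLP}: a scalar normal ordering factor vanishes, and only a pinch of the contour can compensate for it.

\section{Integral Formulas for Level $k$}

A \emph{colouring} assigns a colour $c_l\in\{1,\dots,k\}$ to each position $l=1,\dots,N$. Let $\mathcal U_c$ be the set of $w\in\CC^N$ for which there are real numbers $\gamma_1,\dots,\gamma_k$ and $\eta>0$ with
\begin{equation}\label{gamma}
\gamma_{a+1}-\gamma_a>1,\qquad |\re w_l-\gamma_{c_l}|+\eta<\tfrac12 .
\end{equation}
This set is open and convex. On it we define the matrix
\begin{equation}\label{I}
I^c(w)=\frac1{\Delta(w)}\sum_{\sigma\in S_N}\sgn\sigma\int\prod_{\nu=1}^N\frac{dv_\nu}{2\pi \ii}\,\rho(v_\nu-w_{\sigma(\nu)})\;r(v;w).
\end{equation}
Here $v_\nu$ runs over the line $\re v_\nu=\gamma_a\pm\eta$ with $a=c_{\sigma(\nu)}$. The sign is $+$ for a variable $t$ and $-$ for a variable $u$.

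By (\ref{gamma}) no denominator of (\ref{r}) vanishes on the contours. The integrals converge exponentially and do not depend on the choice of $\gamma_a$ and $\eta$. In $\mathcal U_c$ two parameters $w_j$, $w_l$ can coincide only if $c_j=c_l$, and then the sum over $\sigma$ vanishes. Hence $I^c$ is holomorphic on $\mathcal U_c$. For a constant colouring $I^c=h_N$.

Now let $k=2s$ and $N=kn$. Write $(i,a)$ for the position $(i-1)k+a$, where $1\le i\le n$ and $1\le a\le k$, and take
\begin{equation}\label{string}
c_{(i,a)}=a,\qquad w_{(i,a)}=\lambda_i+a .
\end{equation}
This point belongs to $\mathcal U_c$ when all $|\re\lambda_i|<1/2$: choose $\gamma_a=a(1+\epsilon)$ with $\epsilon>0$ small. Let $P$ symmetrize each of the $n$ groups of $k$ tensor factors. Its image is the space of $n$ spins $s$. The inhomogeneous density matrix of spin $s$ is
\begin{equation}\label{D}
D_n(\lambda_1,\dots,\lambda_n)=P\,I^c(w)\,P .
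\end{equation}
Up to a change of variables and a shift of contours, this is the formula of \cite{Ki,DM}. The $k$ colours correspond to the $k$ components of the ground state strings. The sum over $\sigma$ is the block determinant of these papers, and the first condition in (\ref{gamma}) is their rule for avoiding the poles of the integrand.

A \emph{correlation function} is a number $\operatorname{tr}\bigl(D_n(0,\dots,0)\,\mathcal O\bigr)$, where $\mathcal O$ is a product of spin operators $S_i^\pm$, $S_i^z$, $1\le i\le n$. Our main result is the following.

\medskip\noindent
{\bf Main Theorem.} {\it Let $s\in\frac12\ZZ$, $s>0$, and $n\ge1$.

{\rm (i)} The density matrix has the form
\begin{equation}\label{main}
D_n(\lambda)=\sum_{\sigma_1,\dots,\sigma_{\lfloor s\rfloor}\in S_n}\ \sum_{\mu}
C_{\sigma,\mu}(\lambda)\prod_{\alpha=1}^{\lfloor s\rfloor}\ \prod_{i:\,\sigma_\alpha(i)\ne i}
\frac{\pi}{\sin\pi(\lambda_i-\lambda_{\sigma_\alpha(i)})}\ \prod_{\{i,j\}\in\mu}\chi(\lambda_i-\lambda_j).
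\end{equation}
For integer $s$ only $\mu=\emptyset$ occurs. For half-odd $s$, $\mu$ runs over the matchings of $\{1,\dots,n\}$. The entries of $C_{\sigma,\mu}$ belong to $\QQ(\lambda)$, and their denominators are products of factors $\lambda_i-\lambda_j+m$ with $i\neq j$, $m\in\ZZ$.

{\rm (ii)} For integer $s$ every correlation function belongs to $\QQ[\pi^2]$.

{\rm (iii)} For half-odd $s$ every correlation function is a polynomial of degree at most $n/2$ in $\log2,\zeta(3),\zeta(5),\dots$ with coefficients in $\QQ[\pi^2]$.}
\medskip

For example, for $s=1$ and $n=2$ the formula reads $D_2=C_0+C_1\pi^2/\sin^2\pi(\lambda_1-\lambda_2)$ with rational $C_0$ and $C_1$.

\section{Reduction to Level 1}

Given a colouring, define $\Omega^c_{jl}=\Omega^c_{lj}$ by
\begin{equation}\label{Omega}
\Omega^c_{jl}=\omega(w_{jl})\quad\text{if }c_j=c_l,\qquad
\Omega^c_{jl}=\omega_+(w_{jl})\quad\text{if }c_j>c_l .
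\end{equation}

\noindent
{\bf Proposition 2.} {\it For every colouring, $I^c(w)=F(w;\Omega^c)$ on $\mathcal U_c$.}
\medskip

We shall see that the two sides agree up to exponentially small terms when the colours are moved far apart, and then use analyticity in a half-plane. Fix distinct purely imaginary numbers $w^0_l$ and put $w_l=w_l^0+c_l\xi$. For $\xi=2$ such points form a uniqueness set for meromorphic functions on $\mathcal U_c$, so it suffices to treat them. Fix a matrix element and consider
\begin{equation}\label{J}
\mathcal J(\xi)=\sum_{\sigma}\sgn\sigma\int\prod_\nu\frac{d\tau_\nu}{2\pi\ii}\,\rho(\tau_\nu)\;
r\bigl(w_{\sigma(1)}+\tau_1,\dots,w_{\sigma(N)}+\tau_N;w\bigr),
\end{equation}
where $\re\tau_\nu=1/4$ for a variable $t$ and $\re\tau_\nu=-1/4$ for a variable $u$. By (\ref{h}) and (\ref{I}),
\begin{equation}\label{two}
\mathcal J=\Delta\,h_N\quad\text{for }\re\xi=0,\qquad
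\mathcal J=\Delta\,I^c\quad\text{for }\re\xi\ge2 .
\end{equation}
In both regions every denominator of $r$ has real part at least $1/2$ in absolute value. In particular $\mathcal J$ is holomorphic and of polynomial growth for $\re\xi\ge2$.

Let $Q(\xi)$ be a nonzero polynomial which clears the denominators of all $f_\mu$ on our line, and put
\[
W(\xi)=Q(\xi)\,\Delta(w)\,F(w;\Omega^c).
\]
This function is holomorphic and of polynomial growth for $\re\xi\ge2$. By (\ref{diff}) the same holds in the part of the strip $|\re\xi|\le3$ where $\im\xi$ is large. The difference $\omega(z)-\omega_+(z)=(z^2-1)\pi/\sin\pi z$ is exponentially small for large $|\im z|$. So (\ref{two}) and the theorem of section 2 give
\begin{equation}\label{small}
Q\mathcal J-W=O(e^{-Y})\qquad\text{at }\xi=\ii Y,\quad Y\to+\infty .
\end{equation}

To carry this estimate to the line $\re\xi=2$, let $\mathcal J_Y$ be the expression (\ref{J}) with the integrations restricted to $|\im\tau_\nu|\le Y/4$. Consider it on the disc $|\xi-\ii Y|\le3$. A denominator of $r$ whose two variables have the same colour does not depend on $\xi$. If the colours differ, its imaginary part is at least $Y/2-O(1)$ in absolute value. Thus for large $Y$ the function $\mathcal J_Y$ is holomorphic on the disc and bounded there by a fixed power of $Y$.

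Since $\rho(\tau)=O(e^{-\pi|\im\tau|})$, we have $Q(\mathcal J-\mathcal J_Y)=O(e^{-Y/2})$ at the points of the disc with $\re\xi=0$ or $\re\xi\ge2$. Hence $Q\mathcal J_Y-W$ is polynomially bounded on the disc, and by (\ref{small}) it is $O(e^{-Y/2})$ on the vertical diameter. The two-constants theorem on the right half-disc shows that it is exponentially small at $\xi=2+\ii Y$. Therefore
\[
(Q\mathcal J-W)(2+\ii Y)=O(e^{-\epsilon Y}),\qquad Y\to+\infty,
\]
for some $\epsilon>0$. A nonzero holomorphic function $\varphi$ of polynomial growth on $\re\xi\ge2$ satisfies $\int\log|\varphi(2+\ii Y)|\,(1+Y^2)^{-1}dY>-\infty$. So $Q\mathcal J=W$ in the half-plane, which proves Proposition 2.

\medskip
Next we transfer properties of the integrals to the polynomial $F$. This uses two lemmas, proved in Appendices A.2 and A.3.

\medskip\noindent
{\bf Lemma 1.} {\it The functions $\chi(z_j-z_l)$, $1\le j<l\le M$, and $\pi/\sin\pi(z_1-z_l)$, $2\le l\le M$, are algebraically independent over $\CC(z_1,\dots,z_M)$.}

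\medskip\noindent
{\bf Lemma 2.} {\it The coefficients $f_\mu$ have poles only on the diagonals $w_j=w_l$.}
\medskip

Consider the hyperplane $w_{j+1}=w_j+1$. By Lemma 2 we may restrict $F$ to it. Write
\[
X_{ml}=(w_{ml}^2-1)\,Y_{ml}+\tfrac12\qquad\text{for }\{m,l\}\ne\{j,j+1\}.
\]

\noindent
{\bf Proposition 3.} {\it On this hyperplane $P^+_{j,j+1}F(w;X)=0$ for all values of the variables satisfying}
\begin{equation}\label{rows}
X_{j,j+1}=-\tfrac32,\qquad Y_{j+1,l}+Y_{jl}=-\frac1{w_{jl}(w_{jl}+1)}\quad(l\ne j,j+1).
\end{equation}

Indeed, eliminating $X_{j,j+1}$ and the $Y_{j+1,l}$ by (\ref{rows}) leaves a polynomial in the $Y_{ml}$, $m,l\neq j+1$, with coefficients rational in $w$. The values $X_{j,j+1}=\omega(1)$ and $Y_{ml}=\chi(w_{ml})$ satisfy (\ref{rows}) because of (\ref{diff}). By Proposition 1 the polynomial vanishes at these values, and by Lemma 1 it is zero.

\section{Fusion and Cancellation of the Odd Zeta Values}

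We now prove the Main Theorem. Use the colouring (\ref{string}) and divide the positions into \emph{blocks}. A block $\{(i,2\alpha-1),(i,2\alpha)\}$, $1\le\alpha\le\lfloor s\rfloor$, is called a \emph{pair of type $\alpha$}. If $k$ is odd, each remaining position $(i,k)$ forms a \emph{single} block.

We first fuse only within the pairs. That is, we work on the subspace $\Lambda$ on which
\[
w_j=z_p+e_j\qquad(j\in p),
\]
with one independent coordinate $z_p$ for each block $p$. Here $e_j=1$ for the second element of a pair and $e_j=0$ otherwise. Put $z_{pq}=z_p-z_q$. Let $P_2$ be the product of the symmetrizers of all pairs, and let $G$ be the restriction of $P_2F$ to $\Lambda$. It is well defined by Lemma 2.

Denote the variable $X_{j,j+1}$ of a pair $p=\{j,j+1\}$ by $X_p$. For $j\in p$ and $l\in q$ in different blocks, replace $X_{jl}$ by a variable $Z_{jl}=Z_{lj}$ according to
\begin{equation}\label{Z}
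\begin{aligned}
X_{jl}&=(w_{jl}^2-1)\bigl((-1)^{e_j+e_l}Z_{jl}+\kappa_{jl}\bigr)+\tfrac12,\\
\kappa_{jl}&=\chi(w_{jl})-(-1)^{e_j+e_l}\chi(z_{pq}).
\end{aligned}
\end{equation}
By (\ref{diff}), $\kappa_{jl}$ belongs to $\QQ(z_{pq})$ and has poles only at $z_{pq}=0,\pm1$. The monomials of $G$ in the variables $X_p$ and $Z_{jl}$ are still indexed by matchings. By (\ref{chi+}) and (\ref{Omega}), the substitution $X=\Omega^c$ becomes
\begin{equation}\label{values}
X_p=\tfrac12,\qquad Z_{jl}=\chi(z_{pq})-\sgn(c_j-c_l)\,\frac{\pi}{\sin\pi z_{pq}} ,
\end{equation}
where $\sgn0=0$.

Regard $Z_{jl}$ as the value $Z(\mathbf b_j,\mathbf b_l)$ of a symmetric bilinear form on basis vectors $\mathbf b_j$. For each pair $p=\{j,j+1\}$ pass to the basis
\[
y_p=\mathbf b_j,\qquad x_p=\mathbf b_{j+1}-\mathbf b_j ,
\]
and expand $G$ in the $X_p$ and the values of $Z$ on the new basis vectors.

\medskip\noindent
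{\bf Proposition 4.} {\it Let $p$ be a pair. In every monomial of $G$ the vector $x_p$ occurs at most once, and $y_p$ occurs no more often than $x_p$.}
\medskip

To see this, recall that each of $\mathbf b_j=y_p$ and $\mathbf b_{j+1}=y_p+x_p$ occurs at most once in an original monomial. So $x_p$ occurs at most once, and when it occurs, $y_p$ occurs at most once. Let $G_0$ be the sum of the terms of $G$ without $x_p$. By (\ref{Z}) and (\ref{diff}), the second condition in (\ref{rows}) is equivalent to $Z_{j+1,l}=Z_{jl}$, that is, to $Z(x_p,\cdot)=0$. Proposition 3 therefore says that $G_0$ vanishes at $X_p=-3/2$. As $G_0$ has degree at most one in $X_p$,
\[
G_0=\bigl(X_p+\tfrac32\bigr)\,\frac{\partial G_0}{\partial X_p}.
\]
A matching containing $\{j,j+1\}$ has no other edge at $j$ or $j+1$. Hence the right hand side does not contain $y_p$, and Proposition 4 follows.

\medskip
Now substitute the values (\ref{values}). Let $p$ be a pair of type $\alpha$, and let $l$ belong to another block $q$. Then
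\[
Z(x_p,\mathbf b_l)=-\bigl(\sgn(2\alpha-c_l)-\sgn(2\alpha-1-c_l)\bigr)\frac{\pi}{\sin\pi z_{pq}} .
\]
The bracket equals $1$ for $c_l=2\alpha-1$ and for $c_l=2\alpha$, and is zero for all other colours. In particular $Z(x_p,x_q)=0$ for every pair $q$. The only nonzero values involving $x_p$ are
\begin{equation}\label{xy}
Z(x_p,y_q)=-\frac{\pi}{\sin\pi z_{pq}},\qquad q\ \text{a pair of the same type as }p .
\end{equation}

Consider a monomial of $G$ which survives the substitution. Every vector $x$ in it is joined to a vector $y$, so it contains at least as many $y$'s as $x$'s. Proposition 4 gives the opposite inequality for each pair separately. Hence each pair $p$ contributes either neither vector, or exactly one $x_p$ and one $y_p$. Moreover every $y$ is joined to an $x$.

The factors (\ref{xy}) of the monomial thus define a permutation $p\mapsto q$ of the contributing pairs. It preserves types and has no fixed points. Extended by the identity, it gives permutations $\sigma_1,\dots,\sigma_{\lfloor s\rfloor}\in S_n$, one for each type. The only other possible factors are $X_p=1/2$ and $Z_{jl}=\chi(z_{pq})$ for two \emph{single} blocks. The factors of the latter kind form a matching $\mu$ of the single blocks. For integer $s$ there are no single blocks, so $\chi$ does not occur at all.

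By Proposition 2 we have now computed $P_2I^c$ on $\Lambda\cap\mathcal U_c$. It remains to specialize to (\ref{string}), where $z_p=\lambda_i+2\alpha-1$ for a pair and $z_p=\lambda_i+k$ for a single block. For generic $\lambda$ all $w_j$ are distinct, so the $f_\mu$ are regular by Lemma 2. For two blocks on the same site $z_{pq}$ is a nonzero even integer, so the $\kappa_{jl}$ are regular too. In all surviving transcendental factors $z_{pq}$ becomes a difference of two $\lambda$'s with distinct indices. Multiplying by $P$ on both sides and using $PP_2=P$, we obtain (\ref{main}), with the stated denominators. This proves (i).

The function $D_n$ is holomorphic at $\lambda=0$, although the separate terms of (\ref{main}) are not. Put $\lambda_j=j\epsilon$ for $j=1,\dots,n$. Then $D_n(0)$ is the constant term of the Laurent expansion of (\ref{main}) in $\epsilon$. The entries of $C_{\sigma,\mu}$ become elements of $\QQ(\epsilon)$. For a nonzero integer $m$ the Laurent coefficients of $\pi/\sin\pi m\epsilon$ lie in $\QQ[\pi^2]$. By (\ref{chi}) the Taylor coefficients of $\chi(m\epsilon)$ are rational multiples of $\log2,\zeta(3),\zeta(5),\dots$, and a matching supplies at most $n/2$ such factors. Finally, $S_i^\pm$ and $S_i^z$ act on $(\CC^2)^{\otimes N}$ by rational matrices. This proves (ii) and (iii).

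\section{Conclusion}

We have shown that the $2sn$-fold integrals for the spin $s$ chain can be evaluated completely, and that their values are of the conjectured kind. The proof is constructive. The rational functions in (\ref{main}) are obtained from the spin $1/2$ coefficients of \cite{BJ1,BJ2} by the linear substitutions of section 5, with no further integration.

The difference between integer and half-odd spin has a simple origin. The level $k$ integral is built from $k$ copies of level 1, and by orthogonality two neighbouring copies together produce only elementary functions. The numbers $\log2$ and $\zeta(2m+1)$ come from the one copy left over when $k$ is odd.

\appendix
\section{Appendix}

\subsection{Orthogonality relation}

We prove Proposition 1. By the Cauchy determinant formula,
\begin{equation}\label{cauchy}
h_N(w)=\pm\pi^N\prod_{m<l}\frac{\sin\pi w_{ml}}{w_{ml}}\cdot
\int\prod_\nu\frac{dv_\nu}{2\pi\ii}\;
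\frac{\mathcal A(t)\,\mathcal B(u)}{\prod_{\nu,l}\cos\pi(v_\nu-w_l)}\prod_{m,l}\frac{\sin\pi(t_m-u_l)}{t_m-u_l},
\end{equation}
where the sign depends only on $N$ and $|J^+|$, and
\[
\mathcal A=\operatorname{Sym}\prod_lA_l(t_l)\prod_{m<l}\frac{\sin\pi(t_l-t_m)}{t_l-t_m-1},\qquad
\mathcal B=\operatorname{Sym}\prod_lB_l(u_l)\prod_{m<l}\frac{\sin\pi(u_m-u_l)}{u_m-u_l-1}.
\]
Here Sym is the average over permutations of the variables. The functions $\mathcal A$ and $\mathcal B$ are entire and vanish when two of their arguments coincide. The only poles of the integrand come from the cosines, so we may take $\eta=0$.

Put $w_*=w_j+1/2$ and suppose first that $w_{j+1}=w_j+1$. By (\ref{AB}) every $A_l$ vanishes at $w_*$, and so does every $B_l$ with $l\ne j,j+1$. Moreover
\[
B_j(u)=(u-w_*-1)E(u),\qquad B_{j+1}(u)=(u-w_*+1)E(u)
\]
with the same polynomial $E$. The symmetrizer $P^+_{j,j+1}$ acts on the row indices and replaces $\mathcal B$ by a function $\mathcal B^+$. We claim that $\mathcal B^+$, like $\mathcal A$, vanishes when any of its arguments equals $w_*$. There are three cases.

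If neither $j$ nor $j+1$ lies in $J^+$, the claim is clear. If exactly one of them does, the symmetrizer replaces its polynomial by $(B_j+B_{j+1})/2=(u-w_*)E(u)$. If both do, put $a=u_j-w_*$ and $b=u_{j+1}-w_*$. The expression under Sym is a function symmetric in $a$ and $b$, multiplied by
\[
\sin\pi(a-b)\,\frac{(a-1)(b+1)}{a-b-1}=\sin\pi(a-b)+ab\,\frac{\sin\pi(a-b)}{a-b-1}.
\]
The first term disappears on symmetrization, and the second vanishes at $a=0$ and at $b=0$. This proves the claim.

Now let $w_{j+1}=w_j+1-\delta$ with small $\delta>0$, and let $|\re(w_l-w_*)|<1/8$ for $l\neq j,j+1$. The contour passes between the poles $w_*-\delta$ and $w_*$. Move it to $\re v_\nu=\re w_*-1/4$, one variable at a time. Only the pole $w_*-\delta$ is crossed. Since $\mathcal A$ and $\mathcal B^+$ vanish at coinciding arguments, each resulting term has a residue in at most one $t$ and at most one $u$.

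A residue brings the factor $1/\cos\pi(w_*-\delta-w_j)=O(\delta^{-1})$. It also sets an argument of $\mathcal A$, respectively of $\mathcal B^+$, equal to $w_*-\delta$, which gives a factor $O(\delta)$. The remaining integrals converge uniformly in $\delta$. So for $P^+_{j,j+1}h_N$ the integral in (\ref{cauchy}) stays bounded, while the prefactor is $O(\delta)$. Letting $\delta\to0$ proves Proposition 1 on an open subset of the hyperplane, and hence on all of it.

\subsection{Algebraic independence}

We prove Lemma 1 by the standard difference analog of Ostrowski's argument. Fix $z_1,\dots,z_{M-1}$, distinct modulo $\ZZ$, and write $z=z_M$. Let $\mathcal P$ be the field of meromorphic functions of $z$ with period 2. The function $z$ is transcendental over $\mathcal P$. The shift $T:z\mapsto z+2$ acts on $\mathcal P(z)$ with fixed field $\mathcal P$. By (\ref{diff}) the functions $\chi_j=\chi(z-z_j)$ satisfy
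\[
T\chi_j-\chi_j=g_j,\qquad g_j=\frac1{z-z_j}-\frac2{z-z_j+1}+\frac1{z-z_j+2}.
\]

Suppose that they satisfy a nonzero polynomial relation $R$ over $\mathcal P(z)$. Choose $R$ monic, with the smallest possible leading monomial in the graded lexicographic order, and let $d$ be its degree. The polynomial $(TR)(Y+g)-R(Y)$, where $T$ acts on coefficients, is a smaller relation and so vanishes. Therefore the top homogeneous part $R_d$ has coefficients in $\mathcal P$, and
\[
R_{d-1}-TR_{d-1}=\sum_jg_j\,\partial_jR_d .
\]
The coefficient of a suitable monomial gives $\sum_j a_jg_j=f-Tf$, with $f\in\mathcal P(z)$ and with $a_j\in\mathcal P$ not all zero. Regard both sides as rational functions of $z$ over $\mathcal P$, and add their residues at the points of $z_j+2\ZZ$. This gives $2a_j=0$ for every $j$, a contradiction.

Thus the $\chi_j$ are algebraically independent over $\mathcal P(z)$. The function $\pi/\sin\pi(z_1-z)$ lies in $\mathcal P$ and is transcendental over $\CC(z)$. Any polynomial relation among the $z_j$ and the functions of Lemma 1 therefore splits into relations not involving $z_M$. Induction on $M$ completes the proof.

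\subsection{Poles of the coefficients}

Lemma 2 agrees with the denominators of the ansatz in \cite{BKS}. For completeness we derive it from the statements above. We have to exclude poles on the hyperplanes $H=\{w_{jl}=m\}$, where $m\ge1$ is an integer. Suppose that $F$ has a pole of order $d\ge1$ on $H$, and put $\delta=w_{jl}-m$. The restriction of $\delta^dF$ to $H$ is a nonzero polynomial
\[
L_0+X_{jl}L_1 ,
\]
where $L_0$ does not contain $X_{jl}$, and $L_1$ contains no variable with an index $j$ or $l$.

Give colour 2 to the position $j$ and colour 1 to all other positions. Then $\mathcal U_c$ meets $H$, and $F(w;\Omega^c)$ is holomorphic on $\mathcal U_c$ by Proposition 2. Hence $L_0+\omega_+(m)L_1$ vanishes on $H$ at $X=\Omega^c$. For $b\ne j,l$, the formulas (\ref{chi+}) and (\ref{diff}) give on $H$
\[
\chi_+(w_{jb})=(-1)^m\Bigl(\chi(w_{lb})-\frac{\pi}{\sin\pi w_{lb}}\Bigr)+\text{a rational function}.
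\]
By Lemma 1 the entries of $\Omega^c$ other than $\Omega^c_{jl}$ are therefore algebraically independent over the rational functions on $H$. It follows that $L_0=-\omega_+(m)L_1$ identically, and so $L_1\ne0$.

Now substitute the level 1 values $X_{ab}=\omega(w_{ab})$. By Lemma 1, $L_1$ does not become zero. If $m=1$, then $\omega(1)-\omega_+(1)=-2$, so $h_N$ has a pole of order $d$ on $H$. If $m\ge2$, then $\omega$ has a pole at $m$, so $h_N$ has a pole of order $d+1\ge2$ on $H$. Both conclusions contradict the theorem of section 2. This proves Lemma 2.

\end{document}
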